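\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\cD}{\mathcal D}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[The First Dirac Eigenvalue and the Volume]
{The First Dirac Eigenvalue for Constant Scalar Curvature and Given Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 53C18, 53E20}
\keywords{Dirac operator, Friedrich's estimate, Hijazi's estimate, Yamabe metric, Ricci flow}

\begin{abstract}
On every closed spin manifold of dimension $n\geq4$ admitting positive scalar curvature, a metric of constant scalar curvature $n(n-1)$ can have any volume and any first Dirac eigenvalue above Friedrich's bound. Every such eigenvalue is also attained by a Yamabe metric, so Hijazi's conformal estimate is almost sharp. Both statements fail in dimension three, where we find the exact volume below which Friedrich's estimate improves.
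\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

Let $M$ be a closed connected spin manifold of dimension $n\geq3$. For a metric $g$ let $\lambda_1(g)\leq\lambda_2(g)\leq\cdots$ be the eigenvalues of the \emph{square} of the Dirac operator $D_g$. By Friedrich's estimate \cite{Fr}, $\scal_g\geq n(n-1)$ implies $\lambda_1(g)\geq n^2/4$. Hijazi \cite{Hi} proved the conformal estimate
\begin{equation}\label{hijazi}
\lambda_1(g)\vol(g)^{2/n}\geq\frac{n}{4(n-1)}\,Y(g),
\end{equation}
where $Y(g)$ is the Yamabe constant of the conformal class. A metric realizing the infimum which defines $Y$ is called a \emph{Yamabe metric}. It has constant scalar curvature, and for it the two estimates coincide.

Equality requires a Killing spinor, which few manifolds carry \cite{Ba}. Nevertheless, B\"ar and Dahl \cite{BD} found metrics with $\scal\geq n(n-1)$ and $\lambda_1$ arbitrarily close to $n^2/4$ on every $M$ which admits positive scalar curvature. They attach a small copy of $M$ to an almost round unit sphere. This leaves open whether the estimate improves if the scalar curvature is constant, if the volume is small, or if the metric is a Yamabe metric. Dahl \cite{Da} prescribed finitely many simple Dirac eigenvalues, but without control of the curvature. Critical points of a quotient related to \eqref{hijazi} are studied in \cite{Ed}.

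The answer depends on the dimension. For $n=3$ let $q(M)$ be the largest order of a group $\Gamma$ such that $M$ has, as a spin manifold, a connected summand $S^3/\Gamma$ whose round metric carries a nonzero Killing spinor. The trivial group is allowed. Put
$$
v(M)=\frac{2\pi^2}{q(M)}\quad\text{if }n=3,\qquad\qquad v(M)=0\quad\text{if }n\geq4.
$$

\begin{thmA}
Suppose that $M$ admits positive scalar curvature, and let $V>0$.

{\rm(i)} If $V\geq v(M)$, then for every $\lambda>n^2/4$ there is a metric $g$ on $M$ with
\begin{itemize}
\item $\scal_g\equiv n(n-1)$,
\item $\vol(g)=V$,
\item $\lambda_1(g)=\lambda$.
\end{itemize}
If $n\geq4$, one can also achieve $\lambda_k(g)<\lambda+\eps$ for any given $k$ and $\eps>0$.

{\rm(ii)} If $V<v(M)$, then there is $\eps>0$ such that every metric on $M$ with $\scal_g\geq n(n-1)$ and $\vol(g)\leq V$ has $\lambda_1(g)\geq n^2/4+\eps$.
\end{thmA}

\begin{thmB}
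Suppose that $M$ admits positive scalar curvature and that $n\geq4$. For every $\lambda>n^2/4$ there are Yamabe metrics $g$ on $M$ of arbitrarily small volume with $\scal_g\equiv n(n-1)$ and $\lambda_1(g)=\lambda$. In particular,
$$
\inf_{Y(g)>0}\frac{\lambda_1(g)\vol(g)^{2/n}}{Y(g)}=\frac n{4(n-1)}.
$$
On the three-dimensional lens space $L(5,2)$, in contrast, the infimum of $\lambda_1$ over all Yamabe metrics with $\scal\equiv6$ is larger than $9/4$.
\end{thmB}

Thus for $n\geq4$ no topological assumption improves the constant in \eqref{hijazi}. In dimension three, a volume bound improves Friedrich's estimate precisely when it lies below $v(M)$. We do not compute the best $\eps$ in (ii), nor do we classify the $3$-manifolds on which the first part of Theorem B holds.

For existence we replace the sphere of \cite{BD} by a quotient of very small volume. Its topology is then removed by surgeries, and the small volume keeps the Yamabe constant below the threshold in the surgery formula of Ammann, Dahl and Humbert \cite{ADH}. For the gap in dimension three we follow an almost Killing spinor along the Ricci flow with surgery.

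\section{The Proof of Existence}

Put $s=n(n-1)$, $p=\frac{2n}{n-2}$ and $a=\frac{4(n-1)}{n-2}$. Let $\Delta\geq0$ be the Laplacian and $L_g=a\Delta+\scal_g$. Then $u^{p-2}g$ has scalar curvature $u^{1-p}L_gu$, and $Y(g)=\inf_u\|u\|_p^{-2}\int uL_gu$. We refer to \cite{LP} for the Yamabe problem. A Yamabe metric is \emph{normalized} if $\scal\equiv s$. In that case $Y=s\vol^{2/n}$.

Two elementary facts will be used repeatedly. First, by conformal covariance the Rayleigh quotient of $D^2_{\rho^2g}$ is $\int\rho^{-1}|D_g\phi|^2/\int\rho|\phi|^2$. Hence
\begin{equation}\label{conf}
(\max\rho)^{-2}\lambda_k(g)\leq\lambda_k(\rho^2g)\leq(\min\rho)^{-2}\lambda_k(g).
\end{equation}
Second, let $Z$ be a compact submanifold of codimension $c\geq3$ in a closed manifold $(X,g)$. Let $\chi_r$ be the usual cutoff function, equal to $0$ within distance $r$ of $Z$ and to $1$ beyond distance $2r$. Then $\int|d\chi_r|^2=O(r^{c-2})$. Suppose that closed manifolds $(X_j,g_j)$ contain an exhaustion of $X\setminus Z$, with the same spin structure, and that $g_j\to g$ in $C^2_{\rm loc}(X\setminus Z)$. Cutting off test sections as in \cite[Lemma 1]{BD} gives
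\begin{equation}\label{usc}
\limsup\lambda_k(g_j)\leq\lambda_k(g),\qquad\limsup Y(g_j)\leq Y(g).
\end{equation}

Our first lemma makes the scalar curvature constant. Lowering scalar curvature by $C^0$-small perturbations goes back to Lohkamp \cite{Lo}. Corrugations were used for this in \cite{ART}, and Wan \cite{Wan} combined them with a conformal change to reach a constant. We need a version with parameters which controls the Dirac spectrum.

\begin{lemma}\label{corr}
Let $X$ be a closed connected spin manifold of dimension $n\geq3$, and $Z\subset X$ a compact, possibly empty submanifold of positive codimension. Let $g_x$ be a $C^\infty$-continuous family of metrics with $\scal>s$, parametrized by a compact metric space. For each $\delta>0$ there are metrics $g'_x$ such that
\begin{itemize}
\item $\scal_{g_x'}\equiv s$, and $g'_x$ is conformal to $g_x$ near $Z$,
\item $e^{-\delta}g_x\leq g'_x\leq e^\delta g_x$ and $e^{-\delta}\leq\lambda_k(g'_x)/\lambda_k(g_x)\leq e^\delta$ for all $k$,
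\item $\vol(g'_x)$ and $\lambda_k(g'_x)$ are continuous in $x$.
\end{itemize}
\end{lemma}

\begin{proof}
We suppress $x$; all estimates are uniform in it. Choose an open set $U\subset X\setminus Z$ of full measure which is a finite disjoint union of coordinate domains. Let $y$ be the first coordinate. Orthonormalize the coordinate differentials and let $e_1,\dots,e_n$ be the dual frame. Then $e_1y=|dy|$ and $e_iy=0$ for $i\geq2$. For $f\in C_c^\infty(U)$ and large $j$ put
$$
w=\frac{f\sin(jy)}{j\,|dy|},
$$
and let $g^{j,f}$ be the metric with orthonormal frame $e_1,e^{-w}e_2,e^we_3,e_4,\dots,e_n$. It has the same volume form as $g$, and $g^{j,f}=g+O(1/j)$.

For any orthonormal frame, with $c_{ikl}=\langle[e_i,e_k],e_l\rangle$ and $d_i=\operatorname{div}e_i$, one has
$$
\scal=-\sum_i(2e_id_i+d_i^2)-\sum_{i,k,l}\left(\tfrac14c_{ikl}^2+\tfrac12c_{ikl}c_{ilk}\right).
$$
The zero order part of $D$ is linear in the $d_i$ and in the $c_{ikl}$ with distinct indices. In the new frame, $c_{122}=-c_{212}$ changes by $-f\cos(jy)+O(1/j)$ and $c_{133}=-c_{313}$ by $f\cos(jy)+O(1/j)$. All other $c_{ikl}$, and all $d_i$ and $e_id_i$, change by $O(1/j)$. Identify the spinor bundles by means of the frames. As $D_g$ is invertible, we obtain
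\begin{gather}
\|D_{g^{j,f}}\phi-D_g\phi\|_2\leq Cj^{-1}\|\phi\|_{H^1}\leq C'j^{-1}\|D_g\phi\|_2,\label{Dclose}\\
\scal_{g^{j,f}}=\scal_g-2f^2\cos^2(jy)+bf\cos(jy)+O(1/j),\notag
\end{gather}
where $b\in C^\infty(U)$ is independent of $j$ and $f$. Integration by parts in $y$ gives
\begin{equation}\label{Sclose}
\scal_{g^{j,f}}=\scal_g-f^2+O(1/j)\quad\text{in }W^{-1,2n}.
\end{equation}
If $f$ varies smoothly with finitely many parameters and has support in a fixed compact set, these expansions are locally uniform and may be differentiated in the parameters.

Put $Q=\scal_g-s>0$ and $A=a\Delta-(p-2)s$. Choose finitely many $f_i\in C_c^\infty(U)$ such that $A+\Pi$ is positive definite, where $\Pi v=\sum f_i\int f_iv$. For one $x$, take $L^2$-approximations of large multiples of the eigenfunctions of $A$ with nonpositive eigenvalues. Positivity is open in $x$ and survives the addition of further $f_i$, so one choice serves for all $x$. Thus $A+\Pi:W^{1,2n}\to W^{-1,2n}$ has a uniformly bounded inverse.

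Let $\chi\in C_c^\infty(U,[0,1])$ equal $1$ on the supports of the $f_i$. For $v$ small in $W^{1,2n}\subset C^0$ put $f_v=\chi\sqrt{Q-\Pi v}$ and
$$
F_j(v)=L_{g^{j,f_v}}(1+v)-s(1+v)^{p-1}\in W^{-1,2n}.
$$
Multiplication $W^{1,2n}\times W^{-1,2n}\to W^{-1,2n}$ is bounded. So by \eqref{Sclose} the maps $F_j$ converge in $C^1$, on a fixed small ball, to
$$
F_\infty(v)=(A+\Pi)v+(1-\chi^2)Q\,(1+v)+\mathcal N(v).
$$
Here $\mathcal N$ is independent of $\chi$ and vanishes to second order at $0$. Choose first a small radius $\eta$, then $\chi$ with $\|1-\chi^2\|_{2n}$ sufficiently small, and then $j$ large. Then $v\mapsto v-(A+\Pi)^{-1}F_j(v)$ is a contraction of the closed $\eta$-ball. Its fixed point $v$ depends continuously on $x$ and is smooth by elliptic regularity. The metric $g'=(1+v)^{p-2}g^{j,f_v}$ has scalar curvature $s$. The other assertions follow from \eqref{conf}, \eqref{Dclose} and the min-max principle.
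\end{proof}

The next lemma is a variant of a criterion of Kato \cite{Ka}. We prove it by the perturbation argument of Holley and Stroock \cite{HS}.

\begin{lemma}\label{unique}
Let $g$ be a Yamabe metric with $\scal_g>e^{(2n+1)\delta}s$. If $\scal_{g'}\equiv s$ and $e^{-\delta}g\leq g'\leq e^\delta g$, then $g'$ is the only normalized Yamabe metric in its conformal class.
\end{lemma}

\begin{proof}
Let $m,m'$ be the volume measures of $g,g'$, scaled to have mass one. Put $\mathcal E_m(u)=\|u\|_{L^p(m)}^2-\|u\|_{L^2(m)}^2$. The Yamabe property of $g$ says that $a\int|du|_g^2\,dm\geq\scal_g\mathcal E_m(u)$ for all $u\in H^1$. By concavity of $t\mapsto t^{2/p}$,
$$
\mathcal E_m(u)=\inf_{t>0}\int\Big(t^{2/p}+\tfrac2p\,t^{2/p-1}(|u|^p-t)-u^2\Big)\,dm,
$$
and the integrand is nonnegative. Since $e^{-n\delta}m\leq m'\leq e^{n\delta}m$, it follows that $\mathcal E_{m'}\leq e^{n\delta}\mathcal E_m$. Therefore
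$$
a\int|du|_{g'}^2\,dm'\geq e^{-(2n+1)\delta}\scal_g\,\mathcal E_{m'}(u)>s\,\mathcal E_{m'}(u)
$$
unless $|u|$ is constant.
\end{proof}

We now turn to surgery. Let $X'$ be obtained from $(X,g)$ by surgery on a sphere $Z$ of codimension at least $3$, or by a connected sum with $(N,g_N)$ at a point $Z$. In the first case let $(N,g_N)$ be the round sphere. Assume $Y(g),Y(g_N)>0$. By \cite[Theorem 6.1 and Section 6.2]{ADH} there are a dimensional constant $\Lambda_n\in(0,Y(S^n)]$ and metrics $h_j$ on $X'$ such that
\begin{equation}\label{adh}
\liminf Y(h_j)\geq\min\{Y(g),Y(g_N),\Lambda_n\},
\end{equation}
and such that $h_j$ is conformal to $g$ on the sets of an exhaustion of $X\setminus Z$. After a conformal change we may assume that $h_j=g$ on such an exhaustion.

\begin{lemma}\label{surgery}
In this situation assume that $X$ and $N$ are connected, that the spin structures of $X$ and $X'$ agree on $X\setminus Z$, and that $Z$ has codimension $c\geq\frac{4n}{n+2}$. Let $g$ be a normalized Yamabe metric with
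$$
\lambda_1(g)<\lambda,\qquad Y(g)<\Lambda_n,\qquad Y(g)\leq Y(g_N).
$$
Then $X'$ has a normalized Yamabe metric with $\lambda_1<\lambda$ and $Y<Y(g)$.
\end{lemma}

\begin{proof}
We first lower the Yamabe constant away from $Z$, which will prevent minimizers from escaping into the neck. Apply Lemmas \ref{corr} and \ref{unique} to $tg$, with $t<1$ close to $1$ and $\delta$ small. This yields a normalized Yamabe metric $\hat g$, unique in its class, with $\lambda_1(\hat g)<\lambda$ and $Y(\hat g)<Y(g)$. Let $\tilde g\in[\hat g]$ have the same volume form as $g$. Then $\tilde g=g$ outside a compact domain $K\subset X\setminus Z$.

Replace $g$ by $\tilde g$ on $K$ to turn $h_j$ into $\tilde h_j$, and put $Y_j=Y(\tilde h_j)$. By \eqref{usc},
$$
\limsup Y_j\leq Y(\hat g)<Y(g)<Y(S^n).
$$
Let $u_j>0$ be minimizers, with $\|u_j\|_p=1$ and $L_{\tilde h_j}u_j=Y_ju_j^{p-1}$. Since the $Y_j$ stay a definite amount below $Y(S^n)$, the $u_j$ are bounded in $L^\infty$ and $H^1$ on compact subsets of $X\setminus Z$. This is the local form of the Trudinger--Aubin estimate: test the equation with $\chi^2u_j^{1+2\beta}$ for a cutoff $\chi$ and small $\beta>0$, use the almost sharp Sobolev inequality to get a bound in $L^{p(1+\beta)}_{\rm loc}$, and iterate. Using $u_j$ as a test function for $h_j$ gives
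$$
Y(h_j)\leq Y_j+C\|u_j\|_{H^1(K)}^2.
$$
By \eqref{adh}, the $Y_j$ are bounded below and $\|u_j\|_{H^1(K)}$ is bounded away from zero. Along a subsequence, $Y_j\to Y_\infty$ and $u_j\to u$ in $C^2_{\rm loc}(X\setminus Z)$, where
$$
L_{\tilde g}u=Y_\infty u^{p-1},\qquad u>0,\qquad\|u\|_p\leq1.
$$

This equation holds on all of $X$ in the sense of distributions. Indeed, multiplying a test function by $\chi_r$ produces an error of at most
$$
Cr^{-2}\int_{T_{2r}}u\leq C'r^{\frac{c(n+2)}{2n}-2}\,\|u\|_{L^p(T_{2r})}\longrightarrow0,
$$
where $T_{2r}$ is the $2r$-neighborhood of $Z$. Hence $u\in W^{2,p/(p-1)}\subset H^1(X)$, and
$$
0<Y(\hat g)\|u\|_p^2\leq\int uL_{\tilde g}u=Y_\infty\|u\|_p^p.
$$
This forces $Y_\infty=Y(\hat g)$ and $\|u\|_p=1$, so $u$ is a minimizer. By uniqueness, the normalized Yamabe metrics $(Y_j/s)u_j^{p-2}\tilde h_j$ converge to $\hat g$ on $X\setminus Z$. The lemma follows from \eqref{usc}.
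\end{proof}

\begin{lemma}\label{small}
Let $n\geq4$ and let $M$ admit positive scalar curvature. For all $\lambda>n^2/4$ and $V>0$ there is a normalized Yamabe metric on $M$ with $\lambda_1<\lambda$ and $\vol<V$.
\end{lemma}

\begin{proof}
Fix $g_M$ with $Y(g_M)>0$, and write $n=2m-1$ or $n=2m$. Choose an odd prime $q>m$ so large that
$$
Y_q:=s\,(\vol(S^n)/q)^{2/n}<\min\{\Lambda_n,Y(g_M),sV^{2/n}\}.
$$
Let $\zeta=e^{2\pi i/q}$ and let $\Gamma\subset{\rm SU}(m)$ be generated by $\operatorname{diag}(\zeta,\dots,\zeta,\zeta^{1-m})$. The lens space $\Sigma=S^{2m-1}/\Gamma$ has a unique spin structure. Regard $\RR^{n+1}$ as $\CC^m$ or $\CC^m\oplus\RR$. The lift of ${\rm SU}(m)$ to ${\rm Spin}(n+1)$ fixes a nonzero spinor, so $S^n$ has a $\Gamma$-invariant Killing spinor $\psi$. It has constant length and satisfies $D^2\psi=\frac{n^2}4\psi$.

\emph{Step 1.} We construct a manifold $X$ with a normalized Yamabe metric such that $\lambda_1<\lambda$ and $Y\leq Y_q+\eta$, for arbitrarily small $\eta>0$. For odd $n$ take $X=\Sigma$, since Einstein metrics are Yamabe metrics by Obata's theorem.

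For even $n$ let $X_T$ be the mapping torus of length $T$ of an isometry $\tau$ of $\Sigma$, with the metric $dt^2+g_\Sigma$ and any spin structure. We take $\tau={\rm id}$ if $n\geq6$, and let $\tau$ be induced by complex conjugation if $n=4$. The following analysis is that of $S^1\times S^{n-1}$ in \cite{Ko,Sch}. The quotient $S^n/\Gamma$ without its two singular points is
$$
\big(\RR\times\Sigma,\ u_\infty^{p-2}(dt^2+g_\Sigma)\big),\qquad u_\infty(t)=(\cosh t)^{-(n-2)/2}.
$$
Cutting off $u_\infty$ shows that $\limsup_{T\to\infty}Y(X_T)\leq Y_q$.

Let $u_T^{p-2}(dt^2+g_\Sigma)$ be a normalized Yamabe metric on $X_T$. Its lift to $\RR\times S^{n-1}\cong\RR^n\setminus\{0\}$ gives a positive solution of the Euclidean Yamabe equation which is singular at $0$. Such solutions are radial \cite{CGS}. Thus $u_T$ depends only on $t$, and
$$
-u_T''+\tfrac{(n-2)^2}4u_T=\tfrac{n(n-2)}4u_T^{p-1}.
$$
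This equation has the first integral $(u_T')^2-\frac{(n-2)^2}4(u_T^2-u_T^p)$. The volumes are bounded as $T\to\infty$, so $\min u_T\to0$ and the first integral tends to zero. At a maximum we have $u_T^{p-2}\geq\frac{n-2}n$, and hence $\max u_T\to1$. After translating a maximum to $t=0$, we obtain $u_T\to u_\infty$ in $C^\infty_{\rm loc}$. Cutting off $\psi$ near the two singular points gives $\limsup\lambda_1\leq n^2/4$. Take $X=X_T$ with $T$ large.

\emph{Step 2.} We pass from $X$ to $S^n$ by Lemma \ref{surgery}. Let first $n\geq5$. Applying that lemma with $N=-X$, we may replace $X$ by $X\#(-X)$, which is spin bordant to $S^n$. Put $r=2$ if $n\leq6$ and $r=3$ if $n\geq7$. Since $n+1\geq2r+2$ and $\pi_2(B{\rm Spin})=\pi_3(B{\rm Spin})=0$, interior surgeries make the bordism $r$-connected. As $r\leq n-3$, it then has a handle decomposition relative to $S^n$ without handles of index at most $r$ \cite{Wall}. Handles of top index can be cancelled as well. Read backwards, this produces $S^n$ from $X\#(-X)$ by spin surgeries of codimension at least $r+1\geq\frac{4n}{n+2}$.

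Now let $n=4$. The involution $\tau$ is the deck transformation of the double cover $\Sigma\to S^3$ branched along the $(2,q)$ torus knot. By Zeeman's theorem \cite{Ze}, the exterior of the $2$-twist spin of this knot in $S^4$ is the mapping torus of $\tau$ on $\Sigma\setminus B$, where $B$ is an invariant open ball about a fixed point. Hence $S^4$ arises from $X_T$ by one surgery on a circle $Z$, and the codimension is $3>\frac{16}6$. The spin structure which $S^4$ induces on $X_T\setminus Z$ extends to $X_T$, and Step 1 allowed any spin structure.

\emph{Step 3.} A final application of Lemma \ref{surgery}, with $N=M$, gives the required metric on $S^n\#M=M$.
\end{proof}

It remains to increase the volume. That a positive conformal class contains metrics with $\scal>s$ and large volume is known from Kobayashi \cite{Ko}. We need a monotonicity property in addition.

\begin{lemma}\label{grow}
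If $\scal_g>s$, there is a continuous path of metrics $g_t\in[g]$, $t\in[0,1]$, with $g_0=g$, $g_t\geq g$, $\scal_{g_t}>s$, and with $\vol(g_1)$ as large as we please.
\end{lemma}

\begin{proof}
Let $r$ be the distance to a point and $\beta=\frac{n-2}2$. For $0<\eta\leq1$ put $w=\chi\cdot(r^2+\eta^2)^{-\beta/2}$, where $\chi$ is a fixed cutoff function equal to $1$ near the point. There $\Delta w\geq(\beta^2-O(r^2))w^{p-1}$. Hence $L_gw\geq cw^{p-1}-C$ everywhere, with $c,C>0$ independent of $\eta$.

Write $\min\scal_g=s+3\eps$, and choose $C'$ with $s(1+z)^{p-1}\leq s+\eps+C'z^{p-1}$ for $z\geq0$. Fix $\kappa>0$ with $C\kappa\leq\eps$ and $C'\kappa^{p-2}\leq c$. Then $u_t=1+t\kappa w$ satisfies $L_gu_t>su_t^{p-1}$ for $t\in[0,1]$. Put $g_t=u_t^{p-2}g$, and note that $\int w^p\to\infty$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
We use Gromov--Lawson connected sums \cite{GL} in the quantitative form of \cite{Sw}. Two manifolds with $\scal\geq s$ can be joined, by changing them only in arbitrarily small balls, so that $\scal>s-\delta$ and the volume grows by less than $\delta$.

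If $n\geq4$, join $M$ and $k-1$ copies of $S^n$, all equipped with metrics from Lemma \ref{small}. If $n=3$, put $k=1$ and write $M=(S^3/\Gamma)\#N$ as in the definition of $q(M)$, with $|\Gamma|=q(M)$. By Perelman's classification \cite{Pe}, $N$ admits positive scalar curvature. Join the round $S^3/\Gamma$ to a very small copy of $N$. In both cases, \eqref{usc} and a slight rescaling give a metric $g$ on $M$ with $\scal_g>s$, with $\lambda_k(g)$ as close to $n^2/4$ as we wish, and with volume as close to $v(M)$ as we wish. Since $\lambda>n^2/4$, $V\geq v(M)$ and $V>0$, we may assume
$$
\lambda_1(g)<\lambda,\qquad\lambda_k(g)<\tfrac{n^2}4\left(1+\tfrac\eps\lambda\right),\qquad\lambda_1(g)^{n/2}\vol(g)<\lambda^{n/2}V.
$$

Take $g_t$ from Lemma \ref{grow} with $\vol(g_1)>(4\lambda/n^2)^{n/2}V$. By Friedrich's estimate and \eqref{conf}, we have $n^2/4\leq\lambda_1(g_t)<\lambda$ and $\lambda_k(g_t)\leq\lambda_k(g)$. So the metrics $\bar g_t=\lambda^{-1}\lambda_1(g_t)\,g_t$ satisfy
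$$
\scal>s,\qquad\lambda_1=\lambda,\qquad\lambda_k<\lambda+\eps,\qquad\vol(\bar g_0)<V<\vol(\bar g_1).
$$
Apply Lemma \ref{corr} to the family $c\,\bar g_t$, $(c,t)\in[1-\eta,1+\eta]\times[0,1]$, with $\eta$ small and then $\delta$ small. For the resulting metrics, $\lambda_1-\lambda$ has opposite signs on the two sides $c=1\pm\eta$, and $\vol-V$ has opposite signs on the two sides $t=0,1$. By the Poincar\'e--Miranda theorem both functions vanish at some point. The bound on $\lambda_k$ persists for small $\eta$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem B for $n\geq4$]
Let $g$ be a metric from Lemma \ref{small}. Choose $0<t_1<t_2<1$ with $\lambda_1(t_2g)<\lambda<\lambda_1(t_1g)$, and apply Lemma \ref{corr} to $tg$, $t\in[t_1,t_2]$. For small $\delta$ the resulting metrics have volume less than $V$, and by Lemma \ref{unique} they are Yamabe metrics. By the intermediate value theorem one of them has $\lambda_1=\lambda$. For it the quotient in Theorem B equals $\lambda/s$. Letting $\lambda\to n^2/4$ and using \eqref{hijazi} gives the infimum.
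\end{proof}

\section{The Proof of the Gap in Dimension Three}

From now on $n=3$ and $R=\scal$. The letters $C,c$ denote positive universal constants, $\|\cdot\|$ and $(\cdot,\cdot)$ are the $L^2$-norm and the real $L^2$-product, and repeated indices are summed.

Consider the metric connection $\tn_X=\nabla_X+\frac12X\cdot$ on spinors. We extend it to spinor-valued tensors using the Levi-Civita connection. Its parallel spinors are Killing spinors. Let $\nu(g)$ be the smallest eigenvalue of $\tn^*\tn$ on spinors. Let $E$ be the curvature tensor minus the tensor of constant curvature $1$, and let $P=\Ric-2g$. The curvature of $\tn$ is the spinorial action $E_{ij}$ of $E(e_i,e_j)$. In dimension three each $E_{ij}$ is a multiple of an isometry, so
\begin{equation}\label{Epsi}
|E|\,|\psi|\leq C|\tn^2\psi|.
\end{equation}
The Schr\"odinger--Lichnerowicz formula and $|D\phi|^2\leq3|\nabla\phi|^2$ give
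\begin{equation}\label{coerc}
\int R|\phi|^2\leq8\|\nabla\phi\|^2\leq16\|\tn\phi\|^2+12\|\phi\|^2.
\end{equation}
If $R\geq6$ and $\kappa$ is an eigenvalue of $D$, the same formula, applied to an eigenspinor, gives
\begin{equation}\label{nubound}
\nu\leq\kappa^2-\tfrac32-\kappa+\tfrac34=(\kappa-\tfrac32)(\kappa+\tfrac12).
\end{equation}

We study $\nu$ along the rescaled Ricci flow
\begin{equation}\label{flow}
\partial_tg=-2P.
\end{equation}
It preserves $R\geq6$, and $\partial_tdV=-(R-6)\,dV$. For other spinorial functionals along the Ricci flow see Baldauf and Ozuch \cite{BO}.

\begin{lemma}\label{evol}
Consider a solution of \eqref{flow} with $R\geq6$ on a closed spin $3$-manifold, at a time when $\nu\leq1$. Then the upper right derivative of $\nu$ satisfies $\nu'\leq C\nu$. If moreover $|\Rm|\leq CR$, then
$$
\nu'\leq C\nu-c\|\tn^2\psi\|^2
$$
for every eigenspinor $\psi$ to the eigenvalue $\nu$ with $\|\psi\|=1$.
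\end{lemma}

\begin{proof}
Identify the spinor bundles at different times by orthonormal frames with $\partial_te_i=P(e_i)$. Extend $\psi$ in time so that $\partial_t\psi=-\nu\psi=-\tn^*\tn\psi$ at the given instant. Put $\xi=\tn\psi$, so that $\|\xi\|^2=\nu$. We differentiate the Rayleigh quotient of $\psi$.

By the variation formula for the Levi-Civita connection and the second Bianchi identity, $\partial_t\nabla_X=(\nabla_jE)(e_j,X)$ on spinors. Moreover
$$
\tn_jE_{ji}=\nabla_jE_{ji}+\tfrac12[e_j\cdot\,,E_{ji}]=\nabla_jE_{ji}+\tfrac12P(e_i)\cdot.
$$
Consequently
$$
\partial_t\xi_i=\tn_i\partial_t\psi+P_{ik}\xi_k+(\tn_jE_{ji})\psi-P(e_i)\cdot\psi.
$$
Commuting covariant derivatives gives
$$
-(\tn^*\tn\xi)_i=-\tn_i\tn^*\tn\psi-2E_{ij}\xi_j+\Ric_{ik}\xi_k+(\tn_jE_{ji})\psi.
$$
Let $\cD$ be the Dirac operator twisted by $T^*M$. Then $\tn^*\tn=\nabla^*\nabla-\cD+\frac34$, and the Weitzenb\"ock formula reads
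\begin{equation}\label{weitz}
(\cD^2\xi)_i=(\nabla^*\nabla\xi)_i+\tfrac14R\,\xi_i-2E_{ij}\xi_j+O(|\xi|).
\end{equation}
Here and below, $O(\cdot)$ involves only universal constants. Combining these formulas,
$$
\partial_t\xi_i=-(\cD^2\xi)_i+(\cD\xi)_i+\tfrac14(R-6)\xi_i-P(e_i)\cdot\psi+O(|\xi|).
$$

To handle the term containing $P$, use the Ricci identity for spinors:
$$
\tfrac12P(e_i)\cdot\psi=e_j\cdot E_{ji}\psi=e_j\cdot(\tn_j\xi_i-\tn_i\xi_j)=(\cD\xi)_i-\nabla_i(e_j\cdot\xi_j)+O(|\xi|).
$$
Pair this with $\xi$ and integrate by parts. Since $\nabla^*\xi=\nu\psi+O(|\xi|)$, we obtain $|(P(e_i)\cdot\psi,\xi_i)|\leq2\sqrt\nu\,\|\cD\xi\|+C\nu$. Taking the change of $dV$ into account,
$$
\tfrac d{dt}\|\xi\|^2\leq-2\|\cD\xi\|^2+6\sqrt\nu\,\|\cD\xi\|-\tfrac12\int(R-6)|\xi|^2+C\nu.
$$
By \eqref{coerc}, $\frac d{dt}\|\psi\|^2=-2\nu-\int(R-6)|\psi|^2\geq-C$. Hence
$$
\nu'\leq C\nu-\|\cD\xi\|^2-\tfrac12\int(R-6)|\xi|^2.
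$$
If $|\Rm|\leq CR$, then \eqref{weitz} gives $\|\tn\xi\|^2\leq C\big(\|\cD\xi\|^2+\int(R-6)|\xi|^2+\nu\big)$. This proves the second assertion.
\end{proof}

The next lemma carries this estimate through surgeries. The weighted estimate in its proof is modeled on the treatment of Perelman's $\lambda$-invariant in \cite[\S93]{KL}.

\begin{lemma}\label{through}
Let $g$ be a metric on $M$ with $R\geq6$ and $\nu(g)\leq\eps$, where $\eps>0$ is below a universal constant. Then some connected summand $N$ of the spin manifold $M$ carries a metric $g'$ and a spinor $\psi$ with
$$
R_{g'}\geq6,\qquad\vol(g')\leq\vol(g),\qquad\|\psi\|=1,\qquad\|\tn\psi\|^2+\|\tn^2\psi\|^2\leq C\eps.
$$
\end{lemma}

\begin{proof}
We use Perelman's Ricci flow with $(r,\delta)$-cutoff starting at $g$, see \cite[\S\S4--5]{Pe} and \cite[\S\S67--77]{KL}. We rescale it to a solution of \eqref{flow} for $0\leq t\leq2$. The parameter $\delta$ can be any sufficiently small constant. If the accuracy of the canonical neighborhoods is fixed small enough, the flow has the following properties.
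\begin{itemize}
\item There are finitely many singular times. The components of each time slice are connected summands of $M$, the bound $R\geq6$ persists, and the volume does not increase. For $t\in[1,2]$, Hamilton--Ivey pinching gives $|\Rm|\leq CR$.
\item At a singular time $T$ the metrics converge smoothly on an open set $\Omega$, and the limiting scalar curvature $R_T$ is proper. There are scales $\rho=\delta r_T$ and $h\leq\delta\rho$, where $r_T$ lies in a compact subinterval of $(0,\infty)$ independent of $\delta$. Put $\Omega_\rho=\{R_T\leq\rho^{-2}\}$. Shortly before $T$ one has $R\geq\frac12\rho^{-2}$ outside $\Omega_\rho$.
\item Components of $\Omega$ which miss $\Omega_\rho$ are discarded. The ends of the other components are horns with boundary in $\Omega_\rho$, on which $|dR_T|\leq\frac1{32}R_T^{3/2}$. Each horn is cut along a neck on which $h^2R_T$ is close to $1$. The metric is modified on this neck, the part beyond it is replaced by a cap, and the volume drops by at least $ch^3$. Everything else, including $\Omega_\rho$, is unchanged.
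\end{itemize}

We estimate the jump of $\nu$ at $T$, assuming $\nu\leq1$ before $T$. Let $\psi$ be a first eigenspinor of norm one at a time $t<T$ close to $T$. For every Lipschitz function $f$,
\begin{equation}\label{ims}
\|\tn(f\psi)\|^2=\nu\|f\psi\|^2+\int|df|^2|\psi|^2.
\end{equation}
By \eqref{coerc} this implies
\begin{equation}\label{agmon}
\int R|\psi|^2\leq28,\qquad\int(R-28)f^2|\psi|^2\leq16\int|df|^2|\psi|^2.
\end{equation}
Put $z=h^2R_T$ and $\theta=(2h^2/\rho^2)^2$. Let $f=(\min\{z,z^{-1}\}^2-\theta)_+$ on the horns and $f=0$ elsewhere. Its support is a compact subset of the interior of the horns. For $t$ close to $T$ and $\delta$ small, we have $R\geq56$ and $|df|^2\leq\frac1{64}R(f^2+\theta^2)$ on this support. Thus \eqref{agmon} gives
$$
\int Rf^2|\psi|^2\leq28\,\theta^2=C(h/\rho)^8\leq C(h/r_T)^4,
$$
where we used $(h/\rho)^2\leq\delta h/\rho=h/r_T$.

Define a cutoff function $\chi$ as follows. It vanishes on everything that is removed, and equals $1$ on the retained part outside the horns. On the retained part of the horns it is a fixed function of $z$, equal to $1$ for $z\leq\frac14$ and to $0$ for $z\geq\frac12$. Then $\chi$ is supported in the unchanged region and $|d\chi|^2\leq CRf^2$. As $\chi=1$ on $\Omega_\rho$, the first inequality in \eqref{agmon} gives $\|\chi\psi\|^2\geq\frac12$. In particular, the flow is not empty after $T$. Using $\chi\psi$ as a test spinor, \eqref{ims} yields
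$$
\nu(T^+)\leq\liminf_{t\uparrow T}\nu(t)+C(h/r_T)^4.
$$
The last term is absent if no horn is cut. Over the other singular times we have $\sum h^3\leq C\vol(g)$ and $h\leq\delta^2r_T$. So the sum of all error terms is less than $\eps$ if $\delta$ is small.

Lemma \ref{evol} and Gronwall's inequality now show that $\nu\leq C\eps<1$ on $[0,2]$. At each regular time choose a first eigenspinor of norm one supported on a single component. Since $\nu$ cannot become negative, the second inequality of Lemma \ref{evol} forces $\|\tn^2\psi\|^2\leq C\eps$ at some time in $[1,2]$. Let $(N,g')$ be the corresponding component.
\end{proof}

By \eqref{Epsi}, the tensor $E$ is now small in $L^2$ with the weight $|\psi|^2$. We remove the weight by working along geodesic rays, in the spirit of Petersen and Wei \cite{PW}. No lower volume bound is needed.

\begin{lemma}\label{rays}
Let $\psi$ be a spinor on a closed connected spin $3$-manifold $N$ with $\|\psi\|=1$ and $\|\tn\psi\|^2+\|\tn^2\psi\|^2\leq\eps$. If $\eps>0$ is below a universal constant, then
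$$
\operatorname{diam}N\leq4\pi,\qquad\int_N|E|^2\leq C\eps\vol(N).
$$
\end{lemma}

\begin{proof}
Put $F^2=|\tn\psi|^2+|\tn^2\psi|^2+|E|^2|\psi|^2$. By \eqref{Epsi}, $\int F^2\leq C_1\eps$. In polar coordinates about a point $y$, write $dV=J^2\,dr\,d\omega$ for $0<r<\ell$, where $\ell=\ell(\omega)$ is the cut distance. The Riccati equation gives
$$
J''+J\leq C|E|J.
$$
Call a ray \emph{good} if $\int_0^\ell F^2J^2<3C_1\eps\int_0^\ell|\psi|^2J^2$. The other rays carry at most one third of the measure $|\psi|^2dV$. Hence for any two points there is a third one which lies on a good ray from each of them.

We claim that a good ray has length at most $2\pi$, and that $\max|\psi|\leq3\min|\psi|$ along it. This implies $\operatorname{diam}N\leq4\pi$ and $\max_N|\psi|\leq9\min_N|\psi|$, and hence the lemma.

Trivialize the spinor bundle along a good ray by $\tn$-parallel transport. Then $|\psi'|,|\psi''|\leq F$. For $r_0\in(0,\ell)$ put $I=[r_0-4,r_0+4]\cap[0,\ell]$. The mean value of $F^2J^2$ over $I$, integrated in $r_0$, is at most $2\int_0^\ell F^2J^2$. So for some $r_0$ this mean value is less than $6C_1\eps|\psi(r_0)|^2J(r_0)^2$. Multiply $\psi$, and with it $F$, by a constant and $J$ by another constant so that $|\psi(r_0)|=J(r_0)=1$. Then
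$$
\int_IFJ\leq C\sqrt\eps.
$$

Let $[r_1,r_2]\subset I$ be the largest interval about $r_0$ on which $|\psi-\psi(r_0)|\leq\frac12$. There $|E|\leq2F$, so $J''+J\leq CFJ$. On $[r_1,r_0]$ put $d=r_0-r_1\leq4$ and $w=(r-r_1)/d$. The Dirichlet Green's function of this interval is at most $r-r_1$. Since $J(r_1)\geq0$ and $J(r_0)=1$, we obtain
$$
J\geq w-C\sqrt\eps\,(r-r_1)\geq\tfrac12w.
$$
The function $d\cdot w(1-w)$ vanishes at both endpoints and has derivative $1-2w$. Integration by parts therefore gives
$$
\int_{r_1}^{r_0}|\psi'|\leq\int_{r_1}^{r_0}w\,\big(2|\psi'|+d\,|\psi''|\big)\leq C\int_IFJ\leq C\sqrt\eps.
$$
The same holds on $[r_0,r_2]$. For small $\eps$, maximality implies $[r_1,r_2]=I$.

If $r_0+\pi<\ell$, multiply $J''+J\leq CFJ$ by $\sin(r-r_0)$ and integrate over $[r_0,r_0+\pi]$. This gives $1\leq J(r_0)+J(r_0+\pi)\leq C\sqrt\eps$, which is impossible. Likewise $r_0\leq\pi$. Hence $\ell\leq2\pi$ and $I=[0,\ell]$, and the claim follows.
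\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
Suppose that $g_i$ are metrics on $M$ with $R\geq6$, $\vol(g_i)\leq V$ and $\lambda_1(g_i)\to9/4$. We must show that $V\geq v(M)$. After passing to a subsequence and possibly reversing the orientation, we may assume that $D_{g_i}$ has an eigenvalue tending to $+\frac32$. By \eqref{nubound}, $\nu(g_i)\to0$. Lemmas \ref{through} and \ref{rays} give connected summands $(N_i,g_i')$ of $M$ and numbers $\eps_i\to0$ with
$$
R\geq6,\quad\vol\leq V,\quad\operatorname{diam}\leq4\pi,\quad\nu\leq\eps_i,\quad\int|E|^2\leq\eps_i\vol.
$$

We smooth these metrics by the method of Dai, Petersen and Wei \cite{DPW}. Gallot's theorem \cite[Theorem 3]{Ga} gives a uniform isoperimetric inequality of dimension $d>n$ for the normalized volume, provided that the diameter is bounded and the mean value of $(\Ric_-)^{d/2}$ is small. We take $d=\frac72$. With norms taken for the measure $dV/\vol(g_i')$, it follows for large $i$ that
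\begin{equation}\label{sob}
\|f\|_{14/3}^2\leq C\big(\|df\|_2^2+\|f\|_2^2\big).
\end{equation}

Run the smooth flow \eqref{flow} from $g_i'$. Since constant curvature $1$ is stationary, $(\partial_t+\Delta)|E|\leq C(1+|E|)|E|$ holds weakly. Consider the maximal time interval in $[0,1]$ on which the flow exists and $|E|\leq t^{-7/8}$. This bound is integrable in time. Hence the metrics are uniformly equivalent and \eqref{sob} persists with a universal constant. Moreover, $|E|$ multiplied by a function of $t$ with values in $[c,1]$ is a subsolution of the heat equation. As $dV$ does not increase, Moser iteration gives
$$
|E|\leq C\,t^{-d/4}\sqrt{\eps_i}=C\sqrt{\eps_i}\;t^{-7/8}.
$$
For large $i$ this improves the assumed bound, so the flow exists up to time $1$.

At time $1$ the sectional curvatures tend uniformly to $1$, and all derivatives of the curvature are bounded by Shi's estimates. We still have $\vol\leq V$, and $\nu\to0$ by Lemma \ref{evol}. The groups $\pi_1(N_i)$ are finite free factors of $\pi_1(M)$, so their orders are bounded. Klingenberg's injectivity radius estimate for the universal covers therefore bounds the volumes from below.

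By Cheeger--Gromov compactness a subsequence converges smoothly to a round space form $S^3/\Gamma$. We may assume that the induced orientations and spin structures on it all coincide. The limit has $\nu=0$, so it carries a Killing spinor, and it is a connected summand of $M$. Thus $|\Gamma|\leq q(M)$ and
$$
V\geq\frac{2\pi^2}{|\Gamma|}\geq v(M).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem B for $L(5,2)$]
A round $S^3/\Gamma$ carries a Killing spinor only if $\Gamma$ is conjugate in ${\rm O}(4)$ to a subgroup of ${\rm SU}(2)$, see \cite{Fr,Ba}. For $|\Gamma|=5$ the quotient is then $L(5,\pm1)$, which is not diffeomorphic to $L(5,2)$. Since $L(5,2)$ is prime, $v(L(5,2))=2\pi^2$.

Bray and Neves \cite{BN} showed that on a closed prime $3$-manifold other than $S^3$ and the $S^2$-bundles over $S^1$, every Yamabe constant is at most $6\pi^{4/3}$, the value for the round $\RR P^3$. So every normalized Yamabe metric on $L(5,2)$ has volume at most $\pi^2$, and Theorem A(ii) applies.
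\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} F.~Aliouane, L.~Rifford, M.~Theilli\`ere, \emph{Almost prescribing scalar curvature by mixed convex integration}, arXiv:2505.08384.

\bibitem{ADH} B.~Ammann, M.~Dahl, E.~Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. \textbf{94} (2013), 1--58.

\bibitem{BO} J.~Baldauf, T.~Ozuch, \emph{Spinors and mass on weighted manifolds}, Comm. Math. Phys. \textbf{394} (2022), 1153--1172.

\bibitem{Ba} C.~B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. \textbf{154} (1993), 509--521.

\bibitem{BD} C.~B\"ar, M.~Dahl, \emph{The first Dirac eigenvalue on manifolds with positive scalar curvature}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3337--3344.

\bibitem{BN} H.~Bray, A.~Neves, \emph{Classification of prime $3$-manifolds with Yamabe invariant greater than $\RR P^3$}, Ann. of Math. \textbf{159} (2004), 407--424.

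\bibitem{CGS} L.~Caffarelli, B.~Gidas, J.~Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{Da} M.~Dahl, \emph{Prescribing eigenvalues of the Dirac operator}, Manuscripta Math. \textbf{118} (2005), 191--199.

\bibitem{DPW} X.~Dai, P.~Petersen, G.~Wei, \emph{Integral pinching theorems}, Manuscripta Math. \textbf{101} (2000), 143--152.

\bibitem{Ed} M.~Eddaoudi, \emph{Critical metrics for the Dirac--Yamabe eigenvalue ratio and Einstein--Dirac equations}, arXiv:2610.33825.

\bibitem{Fr} T.~Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. \textbf{97} (1980), 117--146.

\bibitem{Ga} S.~Gallot, \emph{Isoperimetric inequalities based on integral norms of Ricci curvature}, Ast\'erisque \textbf{157--158} (1988), 191--216.

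\bibitem{GL} M.~Gromov, H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem{Hi} O.~Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. \textbf{104} (1986), 151--162.

\bibitem{HS} R.~Holley, D.~Stroock, \emph{Logarithmic Sobolev inequalities and stochastic Ising models}, J. Statist. Phys. \textbf{46} (1987), 1159--1194.

\bibitem{Ka} S.~Kato, \emph{Examples of non-Einstein Yamabe metrics with positive scalar curvature}, Tokyo J. Math. \textbf{17} (1994), 187--189.

\bibitem{KL} B.~Kleiner, J.~Lott, \emph{Notes on Perelman's papers}, Geom. Topol. \textbf{12} (2008), 2587--2855.

\bibitem{Ko} O.~Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. \textbf{279} (1987), 253--265.

\bibitem{LP} J.~M.~Lee, T.~H.~Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

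\bibitem{Lo} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999), 385--407.

\bibitem{Pe} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{PW} P.~Petersen, G.~Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1031--1045.

\bibitem{Sch} R.~Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. \textbf{1365}, Springer, 1989, 120--154.

\bibitem{Sw} P.~Sweeney Jr., \emph{Examples for scalar sphere stability}, arXiv:2301.01292.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) \textbf{3} (1971), 597--604.

\bibitem{Wan} J.~Wan, \emph{Scalar curvature flexibility in the Riemannian Burnett compactness class}, arXiv:2608.08707.

\bibitem{Ze} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

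\end{thebibliography}

\end{document}
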